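# The uniqueness threshold for the Maxwell–Landau–Lifshitz equations is $H^{1/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite energy solutions of the three-dimensional Maxwell–Landau–Lifshitz system without exchange were known to be unique when the coefficients are smooth and the divergence-free part of the initial field is in $H^1$. We prove global uniqueness in $H^s$ for every $s>1/2$, and we allow the permittivity and permeability to jump across a smooth surface. The exponent is sharp: for a ferromagnetic ball with constant coefficients, there is an initial field in $\bigcap_{s<1/2}H^s$ with a continuum of finite energy solutions. The uniqueness theorem extends to the Maxwell–Bloch system, globally for smooth coefficients and locally in time for discontinuous ones.

## 1. Introduction

### The system

We use the framework of Dumas and Sueur [DS]. Let $\Omega\subset\mathbb R^3$ be bounded and open. Let $\kappa_1=\mu$ and $\kappa_2=\varepsilon$ be bounded, uniformly positive scalar functions on $\mathbb R^3$. For $u=(u_1,u_2)=(H,E)$ put
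$$Bu=(\kappa_1^{-1}\operatorname{curl}u_2,\,-\kappa_2^{-1}\operatorname{curl}u_1).$$
This operator is skew-adjoint in $L^2$ with weights $\kappa_i$. Let $P=(P_1,P_2)$ be the orthogonal projector onto $\{\operatorname{div}(\kappa_iu_i)=0\}$. Its kernel consists of the curl-free fields. The system is
$$(\partial_t+B)u=\ell\,\partial_tv\ \text{ in }\mathbb R^3,\qquad \partial_tv=F(x,v,u)\ \text{ in }\Omega,\qquad (I-P)(u-\ell v)=0.\tag{1}$$
Here $v\in\mathbb R^d$ is extended by zero outside $\Omega$, $\ell(x)$ is a bounded matrix, and $F=F_0(x,v)+F_1(x,v)u$. The $F_j$ are $C^1$ in $v$ and vanish at $v=0$. Both $F_j$ and $\partial_vF_j$ are bounded for bounded $v$, uniformly in $x$, and $F\cdot v\le C|v|^2$.

Initial data $(u_0,v_0)\in L^2\times L^\infty$ always satisfy the constraint in (1). A *finite energy solution* is a distributional solution with $(u,v)\in C_tL^2_x$ and $v$ bounded on bounded time intervals.

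The Maxwell–Bloch system has this form. So does the Maxwell–Landau–Lifshitz system (MLL), where $v=M$, $|M|=1$ in $\Omega$, $\ell M=(-M,0)$, and
$$\partial_tM=L(M)\mathcal H,\qquad L(M)\xi=\gamma M\times\xi-\alpha M\times(M\times\xi),\qquad \mathcal H=H+H_a(M)+H_{\rm ext}(x).$$
We take $\alpha>0$, $\gamma\in\mathbb R$, $H_a\in C^1$ and $H_{\rm ext}\in L^\infty$.

### Known results

For MLL with constant coefficients, Joly, Métivier and Rauch [JMR] proved global existence, and uniqueness when $\operatorname{curl}u_{0,i}\in L^2$. Jochmann [Jo] extended existence to bounded coefficients. Dumas [Du] treated Maxwell–Bloch systems. The strongest results I know of are the following.

**Theorem A** ([DS, Theorem 3]). *Every datum has a global finite energy solution. If a set of data is compact in $L^2\times L^2$ and has $v_0$ uniformly bounded, the corresponding solutions form a compact subset of $C([0,T];L^2\times L^2)$.*

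**Theorem B** ([DS, Theorems 5 and 6]). *Suppose that the $\kappa_i-1$ are smooth and supported in $\overline\Omega$. If $\operatorname{curl}u_{0,i}\in H^{s-1}$ with $0<s\le1$, then $\operatorname{curl}u_i\in C_tH^{s-1}$ for every finite energy solution. Under a decoupling condition on $F$ and $\ell$, uniqueness holds when $s=1$. It also holds for generic finite energy data.*

These results leave open uniqueness for general data below $s=1$, and in particular in the energy space. Discontinuous coefficients are singled out in [DS] as the physical case that the method does not reach.

### New results

We assume:

* **(H1)** There is a smooth compact embedded surface $\Sigma$ without boundary, possibly empty or disconnected, such that $\kappa_1,\kappa_2$ are Lipschitz on each component of $\mathbb R^3\setminus\Sigma$.
* **(H2)** $\partial_vF_1$ is locally Lipschitz in $v$, uniformly in $x$.

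Condition (H2) is not assumed in [DS], but it holds in both physical models, where $F_1$ is a polynomial. We need no decoupling condition.

**Theorem 1.** *Assume (H1) and (H2), and let $\operatorname{curl}u_{0,i}\in H^{s-1}(\mathbb R^3)$, $i=1,2$, for some $s>1/2$.*

*(a) If a finite energy solution has $u\in L^q((0,T)\times\Omega)$ for some $q>3$, then it is the only finite energy solution on $[0,T]$. This condition always holds for some $T>0$.*

*(b) For coefficients as in Theorem B, the finite energy solution is unique for all time.*

*(c) For MLL, the finite energy solution is unique for all time, for all coefficients satisfying (H1).*

**Theorem 2.** *Consider MLL with $\Omega$ the unit ball, $\varepsilon=\mu=1$, $H_a=H_{\rm ext}=0$, and any $\alpha>0$, $\gamma\in\mathbb R$. There is a datum with $|M_0|=1$ in $\Omega$ and*
$$u_0\in C^\infty(\mathbb R^3\setminus\{0\})\cap\bigcap_{s<1/2}H^s(\mathbb R^3)$$
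*such that, for every $T>0$, there is a continuum of global finite energy solutions that are pairwise distinct on $[0,T]$. For any given $s<1/2$, the norm $\|u_0\|_{H^s}$ can be taken arbitrarily small.*

We do not decide the endpoint $s=1/2$. For Maxwell–Bloch we claim neither sharpness nor global uniqueness with discontinuous coefficients.

### Methods

At each point $x$, we regard the equation for $v$ as a differential equation driven by the path $A=\int_0^tu$, in the sense of Young [Yo]. See [FS] for that theory on the Besov scale. A Morawetz estimate, with a multiplier of the type used in [PV], bounds $PA$ in $L^\infty_xH^\theta_t$ for some $\theta>1/2$. Related identities for Maxwell's equations appear in [CMS]. As in [JMR, DS], the curl-free part is handled by Yudovich's argument [Yu].

For Theorem 2, a sequence of focusing waves amplifies a perturbation coming from infinitely small scales. Deriving non-uniqueness from instability, or from a lacunary cascade, is an idea known in fluid mechanics [JS, CP].

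**Conventions.** $\|\cdot\|$ is the $L^2_x$ norm. In Sections 2–5, time ranges over a fixed bounded interval. By Gronwall's lemma and Duhamel's formula, every finite energy solution satisfies
$$\|v(t)\|_\infty+\|u(t)\|+\|\partial_tv(t)\|\lesssim1.\tag{2}$$
Implicit constants may depend on this bound.

## 2. Linear estimates

Write $D_r$ for the ball of radius $r$ about $x_0$, where $x_0$ and $r$ range over bounded sets.

**Lemma 3.** *Let $\kappa\in\{\kappa_1,\kappa_2\}$, and let $O$ be a component of $\mathbb R^3\setminus\Sigma$. If $\operatorname{div}(\kappa w)=0$ in $D_{2r}$, then*
$$\|w\|_{L^6(D_r)}+\|\nabla w\|_{L^2(D_r\cap O)}\lesssim r^{-1}\|w\|_{L^2(D_{2r})}+\|\operatorname{curl}w\|_{L^2(D_{2r})},\tag{3}$$
$$\|w\|_{L^\infty(D_r)}+r^{1/2}[w]_{C^{1/2}(D_r\cap O)}\lesssim r^{-1/2}\|w\|_{L^6(D_{2r})}+r^{1/2}\|\operatorname{curl}w\|_{L^6(D_{2r})}.\tag{4}$$
*If $g$ is bounded and vanishes outside $\Omega$, then on any fixed ball $D$,*
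$$\|Pg\|_{L^p(D)}\lesssim p\,\|g\|_\infty\qquad(2\le p<\infty).\tag{5}$$

*Proof.* We use the following case of [DK, Theorem 2.2]. Let the matrix $a(y)$ be bounded, uniformly elliptic, and Lipschitz in $(y_1,y_2)$ uniformly in $y_3$. If $\phi\in W^{1,q}(\mathbb R^3)$, $1<q<\infty$, and $\operatorname{div}(a\nabla\phi)=\operatorname{div}g$, then $\|\nabla\phi\|_q\lesssim\|g\|_q+\|\phi\|_q$.

For $W$ supported in a fixed ball and $q\in\{2,6\}$, this implies
$$\|W\|_{W^{1,q}(O)}\lesssim\|W\|_q+\|\operatorname{curl}W\|_q+\|\operatorname{div}(\kappa W)\|_q.$$
Indeed, the Euclidean Helmholtz decomposition $W=W'+\nabla\phi$ bounds $\|W'\|_{W^{1,q}}+\|\nabla\phi\|_q$ by the right side, and
$$\operatorname{div}(\kappa\nabla\phi)=\operatorname{div}(\kappa W)-\operatorname{div}(\kappa W').$$
Localize and flatten $\Sigma$. The quoted estimate, applied to tangential difference quotients, bounds the tangential derivatives of $\nabla\phi$. The remaining second derivative is read from the equation on each side.

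Now take $W=\chi w$ with a cutoff $\chi$ at scale $r$. The Sobolev and Morrey embeddings on each component give (3) and (4).

For (5), enlarge $D$ so that it contains $\Sigma$, and let $x_0\in O\cap D$. Split $g=\sum_{j\ge0}g_j$, where $g_0=g1_{D_{8r}}$ and $g_j=g1_{D_{2^{j+3}r}\setminus D_{2^{j+2}r}}$. The field $w_j=(I-P_i)g_j$ is curl-free, and $\|w_j\|\lesssim(2^jr)^{3/2}\|g\|_\infty$. For $j\ge1$ it satisfies $\operatorname{div}(\kappa_iw_j)=0$ in $D_{2^{j+2}r}$. By (3) and (4), its oscillation on $D_r\cap O$ is $O(2^{-j/2}\|g\|_\infty)$. Thus $(I-P_i)g$ has BMO norm $O(\|g\|_\infty)$ on the smooth domain $O\cap D$. The John–Nirenberg inequality gives (5). ∎

**Lemma 4.** *Let $w\in C^1([0,T];L^2)\cap C([0,T];D(B))$ satisfy $Pw=w$ and $(\partial_t+B)w=g$. Then*
$$\int_0^T\!\!\int_{D_r}|w|^2\lesssim r\,\big(\|w\|_{L^\infty L^2}+\|g\|_{L^1L^2}\big)^2.$$

*Proof.* Let $X$ be a compactly supported Lipschitz vector field tangent to $\Sigma$, with $|X|\lesssim1$. Put $Q_X(\xi)=\frac12|\xi|^2\operatorname{div}X-\xi\cdot(DX)\xi$. We have
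$$\partial_t(\kappa_1\kappa_2\,w_2\times w_1)=\sum_i\kappa_i\big((w_i\cdot\nabla)w_i-\tfrac12\nabla|w_i|^2\big)+O(|w||g|).$$
Multiply by $X$ and integrate by parts on each side of $\Sigma$, which (3) permits. With $\nu$ the normal, the interface terms cancel, because $X\cdot\nu=0$ and neither $\kappa_iw_i\cdot\nu$ nor $X\cdot w_i$ jumps. Hence
$$\frac d{dt}\int\kappa_1\kappa_2\,X\cdot(w_2\times w_1)=\sum_i\int\kappa_iQ_X(w_i)+O(\|w\|^2+\|w\|\|g\|).\tag{6}$$

Let $Y(y)=y/\max(|y|,r)$. Then $Q_Y(\xi)=|\xi|^2/(2r)$ for $|y|<r$, and $Q_Y(\xi)=(\xi\cdot y)^2/|y|^3\ge0$ for $|y|>r$. We may assume that $r$ is small.

Suppose first that $x_0\in\Sigma$. Choose a chart $\Phi$ of fixed size which sends $0$ to $x_0$ and $\{y_3=0\}$ to $\Sigma$, with $D\Phi(0)$ orthogonal. Take $X=\Phi_*(\chi Y)$ with a fixed cutoff $\chi$. This field is tangent to $\Sigma$. Since $|DY|\lesssim1/|y|$, the variation of $D\Phi$ contributes only a bounded error, so
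$$Q_X(\xi)\ge\big((2r)^{-1}1_{|y|<r}-C\big)|\xi|^2.$$
Integrating (6) proves the lemma for balls centered on $\Sigma$.

For general $x_0$, let $d=\min(1,\operatorname{dist}(x_0,\Sigma))$. The case $r\ge d/2$ follows by enlarging the ball, or is trivial if $d=1$. If $r<d/2$, take $X=\chi((x-x_0)/d)Y(x-x_0)$, supported in $D_d$. Then
$$Q_X(\xi)\ge\big((2r)^{-1}1_{D_r}-Cd^{-1}1_{D_d}\big)|\xi|^2.$$
We conclude by (6) and the estimate already proved for $D_d$. ∎

## 3. A weak–strong estimate

Fix $1/2<\theta<1$. On a compact interval $J$ use the scale-invariant quantities
$$[g]_J^2=[g]_{\theta,J}^2=|J|^{2\theta-1}\iint_{J^2}\frac{|g(t)-g(t')|^2}{|t-t'|^{1+2\theta}}\,dt\,dt',\qquad |g|_J=\sup_J|g|+[g]_J.$$
The norm $|\cdot|_J$ is an algebra norm, and
$$\operatorname{osc}_Jg\lesssim[g]_J\lesssim|J|^{1/2}\|g'\|_{L^2(J)},\qquad\Big[\int^{\,\cdot}gA'\Big]_J\lesssim|g|_J\,[A]_J.\tag{7}$$
The last inequality holds because multiplication by an $H^\theta(\mathbb R)$ function is bounded on $L^2$ and $H^\theta$, hence on $H^{1-\theta}$, and by duality on $H^{\theta-1}$.

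**Lemma 5.** *Fix $x$. Let $A,\tilde A\in H^1(J)$ and $|\chi(t)|\le1$. Suppose $v,\tilde v$ take values in a fixed ball and solve*
$$v'=\chi F_0(v)+F_1(v)A',\qquad\tilde v'=\chi F_0(\tilde v)+F_1(\tilde v)\tilde A'.$$
*There is $\epsilon_0>0$ such that, for $|J|\le\epsilon_0$,*
$$|v-\tilde v|_J\lesssim|(v-\tilde v)(\min J)|+[A-\tilde A]_J+([A]_J-\epsilon_0)_+.$$
*The constants are independent of $x$, $A$ and $\tilde A$.*

*Proof.* We first show, with no smallness assumption, that
$$[v]_J\lesssim|J|+[A]_J.\tag{8}$$
Fix $\theta'\in(1/2,\theta)$ and a subinterval $J'=[t',t]$. By (7),
$$[v]_{\theta',J'}\lesssim|J'|+(1+[v]_{\theta',J'})[A]_{\theta',J'}.$$
Thus $|v(t)-v(t')|\lesssim|J'|+[A]_{\theta',J'}$ when the last term is small. When it is not small, the same inequality holds because $v$ is bounded. Insert this in the definition of $[v]_J$ and use Fubini's theorem with
$$\iint_{t'<a<b<t}(t-t')^{-2-2(\theta-\theta')}\,dt\,dt'\lesssim(b-a)^{-2(\theta-\theta')}.$$
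This gives (8).

Suppose $[A]_J,[\tilde A]_J\le3\epsilon_0$. Then (H2) and (8) give $|F_1(v)-F_1(\tilde v)|_J\lesssim|v-\tilde v|_J$. By (7),
$$|v-\tilde v|_J\lesssim|(v-\tilde v)(\min J)|+\epsilon_0|v-\tilde v|_J+[A-\tilde A]_J,$$
and the middle term is absorbed.

Otherwise, $Z=[A-\tilde A]_J+([A]_J-\epsilon_0)_+$ is at least $2\epsilon_0$. Then (8) gives $|v-\tilde v|_J\lesssim1+[A]_J+[\tilde A]_J\lesssim Z$. ∎

For $1\le k\le\infty$, let $T_k$ be the nearest-point projection onto the ball of radius $k$, with $T_\infty=I$. Let $(1_k)$ be system (1) with $F(x,v,T_ku)$ in place of $F(x,v,u)$. Bound (2) holds uniformly in $k$. For $k<\infty$, Picard iteration gives a global solution, since the nonlinearity is Lipschitz after a cutoff in $v$ outside the range allowed by (2).

**Proposition 6.** *Let $(u,v)$ solve $(1_k)$, and let $(\tilde u,\tilde v)$ be any finite energy solution of (1) with the same datum. Suppose*
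$$\Big\|\int_0^{\,\cdot}Pu\,dt\Big\|_{L^\infty(\Omega;H^\theta(0,T))}\le\Theta<\infty.\tag{9}$$
*There are $T_1,c>0$, independent of $k$ and $\Theta$, such that for $0<h\le h_0(\Theta)$,*
$$\sup_{t\le\min(T,T_1)}\|v(t)-\tilde v(t)\|\le e^{-c/h}+C_h\|u-T_ku\|_{L^2((0,T)\times\Omega)}.$$
*If $k=\infty$, the two solutions coincide on $[0,T]$.*

*Proof.* Let $A,\tilde A$ be the time primitives of $u,\tilde u$ vanishing at $0$. For $t<0$ set $A=\tilde A=0$ and $v=\tilde v=v_0$. By Hardy's inequality, this extension preserves (9) up to a constant. Put
$$J_t=[t-h,t],\qquad y(t)=\sup_{t'\le t}\big\|\,|v-\tilde v|_{J_{t'}}\big\|.$$
This is finite by (2) and (7). Duhamel's formula gives
$$(A-\tilde A)(t)=\int_0^\infty e^{-\tau B}\ell\,(v-\tilde v)(t-\tau)\,d\tau.$$
The quantity $\|[g]_J\|$ is the $H^\theta(J;L^2_x)$ seminorm, with our normalization. Minkowski's inequality therefore yields $\|[A-\tilde A]_{J_t}\|\lesssim t\,y(t)$.

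By the constraint and (7),
$$[A]_{J_t}\le Ch^{\theta-1/2}\Theta+Z,\qquad Z(x)=Ch^{1/2}\|(I-P)\ell v(\cdot,x)\|_{L^2(J_t)}.$$
By (5), $\|Z\|_{L^p(\Omega)}\le Chp$. Take $h$ so small that $Ch^{\theta-1/2}\Theta\le\epsilon_0/2$, and let $p$ be a small multiple of $1/h$. Then
$$\int_\Omega([A]_{J_t}-\epsilon_0)_+^2\le(2/\epsilon_0)^{p-2}(Chp)^p\le e^{-2c_1/h}.$$

Apply Lemma 5 with $\chi=1_{t>0}$ to the paths $\int T_ku$ and $\tilde A$. By (7), replacing $\int T_ku$ by $A$ costs at most $C\mathcal E$, where $\mathcal E=\|u-T_ku\|_{L^2((0,T)\times\Omega)}$. Hence
$$y(t)\le C\big(y(t-h)+t\,y(t)+e^{-c_1/h}+\mathcal E\big).$$
For small $t$, absorb $t\,y(t)$ and iterate to get $y(t)\le C_1^{1+t/h}(e^{-c_1/h}+\mathcal E)$. This proves the estimate if $T_1\log C_1\le c_1/2$.

If $k=\infty$, let $h\to0$. Then $v=\tilde v$, and hence $u=\tilde u$, up to time $T_1$. Since $T_1$ depends on the solutions only through (2), we can repeat the argument up to time $T$. ∎

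## 4. Proof of Theorem 1(a) and (b)

Decreasing $s$ and $q$, we may assume $1/2<s\le3/4$ and $q=2+2s$.

Let $(u,v)$ solve $(1_k)$. For $t<0$, now set $u(t)=e^{-tB}u_0$ and $v(t)=v_0$. Then $(\partial_t+B)u=f:=\ell\partial_tv$ for all times. For $\sigma\in\{1/2,s\}$ define
$$\delta_hu(t)=u(t)-u(t-h),\qquad\omega_\sigma(t)=1+\sup_{0\le t'\le t}\ \sup_{0<h\le1}h^{-\sigma}\|\delta_hu(t')\|.$$
Put $\|w\|_{(s)}=\sup_{0<h\le1}h^{-s}\|e^{-hB}w-w\|$. Duhamel's formula and (2) give
$$\omega_s(t)\asymp1+\sup_{0\le t'\le t}\|u(t')\|_{(s)}.\tag{10}$$
Moreover,
$$\|w\|_{(s)}\lesssim\|w\|+\|\operatorname{curl}w\|_{H^{s-1}}.\tag{11}$$
To see this, normalize the right side to be $1$. Let $w''$ be the part with frequencies $|\xi|>1/h$ of the Euclidean divergence-free component of $w$. Then $\|w''\|\lesssim h^s$ and $\|B(w-w'')\|\lesssim h^{s-1}$, which proves (11).

In proving (a), we use only that $\|u_0\|_{(s)}<\infty$.

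### Time differences

We claim that
$$\mathcal M(T):=\omega_s(T)+\sup_{0<h\le1}h^{-s}\int_0^T\|\delta_hf\|\,dt\lesssim1+\|u_0\|_{(s)}+\|T_ku\|_{L^q((0,T)\times\Omega)}^{1+s}.\tag{12}$$
The interval $0<t<h$ contributes $O(h)$ to the integral. For $t\ge h$, put $Z=1+|T_ku|$ on $\Omega$. Since $v$ is bounded,
$$|\delta_hf|\lesssim|\delta_hu|+Z|\delta_hv|,\qquad|\delta_hv|\lesssim\Big(\int_{t-h}^tZ\Big)^s.$$
By Hölder's inequality, $\|Z\delta_hv\|_{L^2_{t,x}}\lesssim h^s\|Z\|_{L^q_{t,x}}^{1+s}$. Gronwall's lemma for $(\partial_t+B)\delta_hu=\delta_hf$ now proves (12).

### Frequency pieces

Write $\psi_\lambda(t)=\lambda\psi(\lambda t)$. All convolutions are in time.

**Lemma 7.** *Let $\psi\in C_c^\infty(0,1)$, $\lambda\ge1$ and $w=\psi_\lambda*Pu$. Suppose that $\int\psi=0$ or $\lambda=1$. Then, for $t\ge0$,*
$$\|w(t)\|\lesssim\lambda^{-\sigma}\omega_\sigma(t),\qquad\|w(t)\|_{L^\infty(\Omega)}\lesssim\lambda^{3/2-\sigma}\omega_\sigma(t),\tag{13}$$
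$$\|w\|_{L^\infty(\Omega;L^2(0,T))}\lesssim\lambda^{1-s}\mathcal M(T).\tag{14}$$

*Proof.* When $\int\psi=0$ we have $w=-\int\psi_\lambda(h)P\delta_hu\,dh$, which gives the first bound. In the same way, $g=(\partial_t+B)w=P(\psi_\lambda*f)$ satisfies $\|g\|_{L^1L^2}\lesssim\lambda^{-s}\mathcal M(T)$. For $\lambda=1$, both bounds follow from (2).

Since $f=\ell\partial_tv$, the function $\psi_\lambda*f$ is $O(1)$ in $L^2_x$ and $O(\lambda)$ in $L^\infty_x$. By (5) with $p=18$ and Hölder's inequality, $\|g(t)\|_{L^6(D)}\lesssim\lambda^{3/4}$ on any fixed ball $D$.

The functions $w^{(j)}=\lambda^{-j}\partial_t^jw$ have the same form as $w$, and
$$|\operatorname{curl}w^{(j)}|\lesssim\lambda|w^{(j+1)}|+|\lambda^{-j}\partial_t^jg|.$$
Take $x_0\in\Omega$ and $r=1/\lambda$. Apply (4) to $w$, and then (3) to $w$ and $w^{(1)}$. This gives
$$\|w(t)\|_{L^\infty(D_r)}\lesssim\lambda^{3/2}\sum_{j=0}^2\|w^{(j)}(t)\|_{L^2(D_{4r})}+\lambda^{1/4}.$$
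The second bound in (13) follows. For (14), take the $L^2_t$ norm, apply Lemma 4 to each $w^{(j)}$, and use $1/4\le1-s$. ∎

Choose $\varphi\in C_c^\infty(0,1/2)$ with $\int\varphi=1$ and $\int t\varphi=0$. Decompose over dyadic $\lambda\ge1$:
$$Pu=\sum_\lambda w_\lambda,\qquad w_1=\varphi*Pu,\qquad w_\lambda=(\varphi_\lambda-\varphi_{\lambda/2})*Pu\quad(\lambda\ge2).$$
For $\lambda\ge2$, $w_\lambda$ is the time derivative of $\lambda^{-1}\psi_\lambda*Pu$, for a fixed $\psi$ of mean zero. By (14) and interpolation between $L^2_t$ and $H^1_t$, this primitive has norm $O(\lambda^{\theta-s}\mathcal M(T))$ in $L^\infty_xH^\theta_t$. Fix $\theta\in(1/2,s)$ and sum. We obtain
$$\text{(9) holds with }\Theta\lesssim\mathcal M(T).\tag{15}$$
Since $s>1/2$, we have $3/2-3/q=3s/(2+2s)<s$. So (13) and (5) also give
$$\|u(t)\|_{L^q(\Omega)}\lesssim\omega_s(t).\tag{16}$$

### Proof of (a)

The first assertion follows from (12), (15) and Proposition 6.

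For the second, let $(u^k,v^k)$ solve $(1_k)$ with $k<\infty$. By (12) and (16), the function $z(t)=\int_0^t\|u^k\|^q_{L^q(\Omega)}$ is finite and satisfies
$$z'\lesssim(1+\|u_0\|_{(s)}+z^{1/2})^q,$$
uniformly in $k$. Thus $z(T_0)\le1$ for some $T_0\in(0,T_1]$ independent of $k$. On $[0,T_0]$, bound (9) is therefore uniform in $k$, and $\|u^k-T_ku^k\|^2_{L^2((0,T_0)\times\Omega)}\le k^{2-q}$.

Let $(\tilde u,\tilde v)$ be any finite energy solution. In Proposition 6, let $k\to\infty$ and then $h\to0$. We get $v^k\to\tilde v$ in $C([0,T_0];L^2)$. By Duhamel's formula, $u^k\to\tilde u$ in distributions. Hence $\tilde u\in L^q((0,T_0)\times\Omega)$. ∎

### Continuation and proof of (b)

Fix a global solution, and let $T^*=\sup\{T:\omega_s(T)<\infty\}$. By (a), (12) and (16), we have $T^*>0$ and the solution is unique on $[0,T^*)$. Furthermore,
$$T^*<\infty\quad\Longrightarrow\quad\omega_s(t)\to\infty\ \text{ as }t\uparrow T^*.\tag{17}$$
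Otherwise (10) and continuity give $\|u(T^*)\|_{(s)}<\infty$. The local argument, restarted at $T^*$, then extends the $L^q$ bound past $T^*$. By (12) this contradicts the definition of $T^*$.

For smooth coefficients, the propagation statement in Theorem B, together with (10) and (11), shows that $\omega_s$ is locally bounded. This proves (b). ∎

## 5. Proof of Theorem 1(c)

Here the damping replaces the Strichartz estimates behind Theorem B. On an interval $J$, define the norm
$$\|g\|_{V^2}^2=\sup_J|g|^2+\sup_{t_0<\dots<t_m}\sum_j|g(t_j)-g(t_{j-1})|^2.$$
On each subinterval, the squared increment of $g$ is at most $C\|g\|_{L^2}\|g'\|_{L^2}$. By Cauchy–Schwarz,
$$\|g\|_{V^2}^2\lesssim\|g\|_{L^2(J)}\|g'\|_{L^2(J)}+|J|^{-1}\|g\|_{L^2(J)}^2.\tag{18}$$

**Lemma 8.** *Let $M'=L(M)\mathcal H$ and $|M|=1$ on $J$. Let $\Lambda>0$, and let $G,g\in H^1(J)$ satisfy $|G-g|\le\Lambda/16$. Put $\mathcal E=|\mathcal H-G|+\Lambda^{-1}|G'|$. Then*
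$$\int_{\{\Lambda\le|\mathcal H|<2\Lambda\}}|M'|^2\,dt\lesssim\int_J\mathcal E^2\,dt+\Lambda^{-1}\|g\|_{V^2}^2.$$

*Proof.* Consider the components $J'$ of $\{|G|>\Lambda/4\}$ that meet $\{|G|\ge\Lambda/2\}$. Either $J'=J$ and $\sup|g|\ge\Lambda/4$, or $g$ varies by at least $\Lambda/8$ on $\overline{J'}$. So there are at most $C\Lambda^{-2}\|g\|_{V^2}^2$ such components.

On each of them, with $e=G/|G|$,
$$(M\cdot e)'=\alpha|G||M\times e|^2+e\cdot L(M)(\mathcal H-G)+M\cdot e'\ge\tfrac{\alpha\Lambda}4|M\times e|^2-C|M\times e|\,\mathcal E.$$
Since $|M\cdot e|\le1$, integration gives $\Lambda^2\int_{J'}|M\times e|^2\lesssim\Lambda+\int_{J'}\mathcal E^2$.

Now take a time at which $\Lambda\le|\mathcal H|<2\Lambda$. If $\mathcal E\ge\Lambda/2$, then $|M'|\lesssim\mathcal E$. Otherwise this time lies in one of the $J'$, and $|M'|\lesssim\Lambda|M\times e|+\mathcal E$. Summing over the components proves the lemma. ∎

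Suppose $T^*<\infty$. Fix $t<T^*$ and $0<\tau\le\min(1,t/2)$, and let $J=[t-2\tau,t]$. Put
$$\omega=\omega_{1/2}(t),\qquad\Gamma_{1/2}=\log(2\omega),\qquad\Gamma_s=\omega^{s-1/2}.$$

**Step 1: dissipation at large field strength.** We show that, for dyadic $\Lambda\ge1$ and $\sigma\in\{1/2,s\}$,
$$\mathcal D_\Lambda:=\int_J\!\int_\Omega1_{\Lambda\le|\mathcal H|<2\Lambda}|\partial_tM|^2\lesssim\tau\Lambda^{-2\sigma}\big(\Gamma_\sigma\omega_\sigma(t)+(\omega/\tau)^\sigma\big)^2.\tag{19}$$
If $\Lambda\le C_2\omega/\tau$, with $C_2$ a large constant, this follows from (2).

Otherwise, (13) gives $\|\sum_{\lambda\le\lambda_0}w_\lambda\|_{L^\infty(J\times\Omega)}\lesssim\lambda_0\omega$. Choose a dyadic $\lambda_0\asymp\Lambda/\omega$, with $1/\tau\le\lambda_0<\Lambda$, for which this norm is at most $\Lambda/32$.

Write $\mathcal H=P_1H+\mathcal H^\flat$. By the constraint, (2) and (5), $\mathcal H^\flat$ is bounded in $L^4(\Omega)$ and $\partial_t\mathcal H^\flat$ is bounded in $L^2(\Omega)$. Thus $g^\flat=\mathcal H^\flat-T_{\Lambda/32}\mathcal H^\flat$ satisfies $\|g^\flat\|_{L^2(\Omega)}\lesssim\Lambda^{-1}$ and $\|\partial_tg^\flat\|_{L^2(\Omega)}\lesssim1$.

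Let $w_{\lambda,1}$ be the magnetic component of $w_\lambda$. Apply Lemma 8 at each $x$ with
$$G=\sum_{\lambda\le\Lambda}w_{\lambda,1}+\mathcal H^\flat,\qquad g=\sum_{\lambda_0<\lambda\le\Lambda}w_{\lambda,1}+g^\flat.$$
By (13), $\|\mathcal E\|_{L^2(J\times\Omega)}\lesssim\tau^{1/2}\Lambda^{-\sigma}\omega_\sigma(t)$. By (13), (18) and $\lambda_0\tau\ge1$,
$$\|g\|_{L^2(\Omega;V^2)}\lesssim\tau^{1/2}\omega_\sigma(t)\sum_{\lambda_0<\lambda\le\Lambda}\lambda^{1/2-\sigma}\lesssim\tau^{1/2}\Lambda^{1/2-\sigma}\Gamma_\sigma\omega_\sigma(t).$$
This proves (19).

**Step 2: time differences.** Let $h\le\tau$, and put $Z=\min(1,h|\mathcal H|)|\partial_tM|$. Let $\Xi=\chi(h|\mathcal H|)\mathcal H$, where the smooth cutoff $\chi$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Then $|\partial_tM-L(M)\Xi|\lesssim Z$. For any two times $t',t''$,
$$h|\Xi(t')||\partial_tM(t'')|\lesssim|\mathcal H(t')-\mathcal H(t'')|+Z(t'').$$
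Indeed, if $h|\mathcal H(t'')|\ge1$, use $h|\Xi|\lesssim1$. Otherwise use $h|\partial_tM(t'')|\lesssim1$ and $|\Xi(t')|\le|\mathcal H(t')-\mathcal H(t'')|+|\mathcal H(t'')|$.

We also have
$$|\delta_h(L(M)\Xi)(t')|\lesssim|\delta_h\mathcal H(t')|+|\Xi(t')|\int_{t'-h}^{t'}|\partial_tM|.$$
Together these inequalities give
$$\|\delta_h\partial_tM\|^2_{L^2([t-\tau,t]\times\Omega)}\lesssim\tau h^{2\sigma}\omega_\sigma(t)^2+\sum_{\Lambda\ge1}\min(1,h\Lambda)^2\mathcal D_\Lambda.$$
Since $0<\sigma<1$, we have $\sum_\Lambda\min(1,h\Lambda)^2\Lambda^{-2\sigma}\lesssim h^{2\sigma}$. Insert (19) and apply the energy estimate to $\delta_hu$ on $[t-\tau,t]$. For $h>\tau$, use (2) instead. The result is
$$\omega_\sigma(t)\lesssim\omega_\sigma(t-\tau)+\tau\Gamma_\sigma\omega_\sigma(t)+\omega^\sigma+\tau^{-1}.\tag{20}$$

**Step 3: conclusion.** Let $y(t)=\log(2\omega_{1/2}(t))$, which is nondecreasing. In (20), take $\sigma=1/2$ and $\tau=c/y(t)$ with $c$ small. When $t\ge T^*/2$ and $y(t)$ is large, the last three terms are absorbed, so $y(t)\le y(t-\tau)+C$. Hence
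$$\log y(t)-\log y(t-\tau)\le C'\tau.$$
Iterating backward in time shows that $y$ is bounded on $[0,T^*)$.

Now $\Gamma_s$ is bounded. With $\sigma=s$ and a fixed small $\tau$, (20) gives $\omega_s(t)\lesssim\omega_s(t-\tau)+1$. So $\omega_s$ is bounded on $[0,T^*)$, contradicting (17). ∎

## 6. Proof of Theorem 2

Auxiliary notation in this section is independent of Sections 2–5. Let $r=|x|$, let $\vartheta$ be the polar angle, and put
$$\mathbf n(x)=\operatorname{sgn}(x_3)\frac{e_3\times x}{|e_3\times x|}.$$
The field $1_\Omega\mathbf n$ is divergence-free. So any divergence-free vacuum wave with $H$ parallel to $\mathbf n$, together with $M\equiv\mathbf n$, solves MLL exactly. This state is unstable where $H$ points against $\mathbf n$.

We use a sequence of such waves at separated scales. Each one amplifies the dipole field left by the preceding, smaller one.

### 6.1 One pulse

**Lemma 9.** *There is a smooth divergence-free solution $\mathcal A=b(t,x)\mathbf n$ of the wave equation, with Schwartz Cauchy data and $b$ continuous and axisymmetric, such that for $t\ge0$*
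$$|b|+|\partial_tb|\lesssim\min(r^2,r^{-1})\,e^{-|t-r|/2}.\tag{21}$$
*In the region $\mathcal C=\{t\ge0,\ r\le t+1\}$:*

*(i) $b(t,x)\le\max(b(s,x),0)$ whenever $(s,x)\in\mathcal C$ and $t\ge s$.*

*(ii) $\min_{\mathcal C}b=-1$. The minimum is attained exactly where $t=t_*$, $r=r_*$ and $\vartheta\in\{\pi/4,3\pi/4\}$, for some $t_*>r_*>1$. It is nondegenerate in $(t,r,\vartheta)$.*

*Proof.* Take a smooth $f$ with $f(\xi)=0$ for $\xi\le-2$ and $f(\xi)=(\xi+3)e^{-\xi}$ for $\xi\ge-1$. With $c_0>0$ to be chosen, set
$$\Psi(t,r)=\int_{-1}^1(1-\sigma^2)^2f^{(5)}(t+r\sigma)\,d\sigma,\qquad\mathcal A=c_0\,x_3(e_3\times x)\Psi.$$
As a spherical mean of plane waves in $\mathbb R^7$, $\Psi$ solves $\Psi_{tt}=\Psi_{rr}+6\Psi_r/r$. The components of $x_3(e_3\times x)$ are harmonic quadratic forms, so $\mathcal A$ solves the wave equation. It is divergence-free, and $b=\frac{c_0}2|\sin2\vartheta|\,r^2\Psi$.

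Integration by parts expresses $\Psi$ as a combination of $r^{-3-j}f^{(2-j)}(t\pm r)$, $j=0,1,2$. This gives (21) and the Schwartz property.

In $\mathcal C$, only the values $f^{(5)}(\xi)=(2-\xi)e^{-\xi}$ occur. Therefore
$$\Psi=g(r)e^{-t}\big(2+\lambda(r)-t\big),\qquad g(r)=\int_{-1}^1(1-\sigma^2)^2e^{-r\sigma}d\sigma,\qquad\lambda=\frac{rg'}g.$$
This expression decreases in $t$ until $t=3+\lambda$, and is negative afterwards. This proves (i).

The minimum over $t$ of $r^2$ times this expression is $-e^{-3}d(r)$, where $d=r^2ge^{-\lambda}$. Put $V=r^2(\log g)''$, which is positive for $r>0$ by log-convexity. Using $g''+6g'/r=g$, one computes
$$r(\log d)'=2-V,\qquad r\lambda'=\lambda+V,\qquad V=r^2-6\lambda-\lambda^2,\qquad rV'=6\lambda-(4+2\lambda)V.$$
In particular $\lambda'>0$. We have $V(0)=0$, and $V\to3$ at infinity because
$$g=8r^{-3}\big[e^r(1-3/r+3/r^2)-e^{-r}(1+3/r+3/r^2)\big].$$

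Let $r_*$ be the first point where $V=2$. There $rV'=2\lambda-8\ge0$. If equality held, then $rV''=2\lambda'>0$, contradicting $V<2$ to the left of $r_*$. So $V'(r_*)>0$ and $\lambda(r_*)>4$. At any later point with $V=2$ we would again have $V'>0$, so there is no such point.

Thus $r_*$ is the unique maximum of $d$, and it is nondegenerate. Finally, $r_*^2=\lambda^2+6\lambda+2>1$, and $t_*=3+\lambda(r_*)$ satisfies $t_*^2=r_*^2+7$. Choose $c_0$ so that the minimum of $b$ is $-1$. ∎

Let $U$ be the axisymmetric neighborhood of the two minimum circles on which $t,r,\vartheta$ differ from their minimizing values by less than $\eta$. Fix $\eta$ so small that $b\le-1/2$ and $t>r>0$ on $\overline U$. Write $U=(t_*-\eta,t_*+\eta)\times U_*$ and $r_1=r_*+\eta$. By Lemma 9, there is $c\in(0,1/2]$ such that for $(s,x)\in\mathcal C$ and $t\ge s$,
$$b(t,x)-b(s,x)\le\begin{cases}1&\text{if }(s,x)\in U\text{ and }t>t_*+\eta,\\1-c&\text{otherwise.}\end{cases}\tag{22}$$

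### 6.2 The datum and its perturbations

Put $\zeta=\alpha+i\gamma$, $R_n=(n!)^{-30}$ and $\tau_n=n^2R_n$. Choose $K_n$ with
$$\alpha K_n=(1+c)\log(1/R_n)+O(1),\qquad e^{i\gamma K_n}\zeta^{-1/2}>0.\tag{23}$$
The second condition is automatic if $\gamma=0$, and otherwise requires only a bounded adjustment of $K_n$. We consider $n\ge n_0$ with $n_0$ large, so that $K_n\le n^2$. Define
$$b_n(t,x)=K_nb(t/R_n,x/R_n),\qquad a_n=\partial_tb_n,\qquad u^{(n)}=-\big(a_n\mathbf n,\ \operatorname{curl}(b_n\mathbf n)\big).$$
Each $u^{(n)}$ is a vacuum wave, and $\|u^{(n)}(0)\|_{H^s}\lesssim K_nR_n^{1/2-s}$ for $s\ge0$. Our datum is
$$u_0=\sum_{n\ge n_0}u^{(n)}(0),\qquad M_0=\mathbf n.$$
It has the stated regularity, and it is small in $H^s$, $s<1/2$, when $n_0$ is large.

Fix a nonzero smooth $\chi$ with $0\le\chi\le1$, compactly supported in the open upper half of the unit ball and away from the axis. For $N>n_0$ and $0\le\epsilon\le1$, let
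$$m_0=\big(\cos(\epsilon\chi(x/R_N))-1\big)\mathbf n+\sin(\epsilon\chi(x/R_N))\,e_3.$$
Consider the perturbed datum
$$u(0)=\sum_{n_0\le j<N}u^{(j)}(0)-(m_0,0),\qquad M(0)=\mathbf n+m_0.\tag{24}$$
It satisfies the constraint and $|M(0)|=1$, and its field is Schwartz. By Theorem 1 its solution is unique. By Theorem A, this solution depends continuously on $\epsilon$ in $C_tL^2_x$.

Write it as $u=\sum_{n_0\le j<N}u^{(j)}+W$ and $M=\mathbf n+m$. Let $h$ be the magnetic component of $W$, and let $a=\sum_{n_0\le j<N}a_j$. Using $M\cdot\mathbf n=1-|m|^2/2$, we find
$$(\partial_t+B)W=-(\partial_tm,0),\qquad\partial_tm=a\beta m+\beta h_\perp+\mathcal N\ \text{ in }\Omega.\tag{25}$$
Here $\beta\xi=\alpha\xi+\gamma\,\mathbf n\times\xi$, the subscript $\perp$ denotes projection onto $\mathbf n^\perp$, and
$$|\mathcal N|\lesssim|a||m|^2+|m||h|,\qquad|\partial_tm|\lesssim|a||m|+|h|.$$
Since $a$ is bounded, the usual local energy estimate shows that $(W,m)$ is supported in $\{r\le t+R_N\}$. For $t\le\tau_{n_0}$, this set lies inside $\Omega$.

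Define
$$p_n=\int m(\tau_n)\,dx,\qquad Y_n=R_n^{-3/2}|p_n|,\qquad X_n=\|W(\tau_n)\|+\|m(\tau_n)\|.$$
We will propagate the condition
$$(\mathrm C_n):\qquad X_n\le n^7Y_n,\qquad\|m(\tau_n)\|_{L^2(r>r_1R_n)}\le n^{-80}Y_n.$$
All constants below are independent of $n$, $n_0$, $N$ and $\epsilon$.

### 6.3 One step of the cascade

**Proposition 10.** *Let $n_0$ be large and $n_0\le n<N$. If $(\mathrm C_{n+1})$ holds and $Y_{n+1}\le R_{n+1}^5$, then $(\mathrm C_n)$ holds and*
$$Y_n/R_n^5\ge2\,Y_{n+1}/R_{n+1}^5.$$

*Proof.* Write $R=R_n$, $K=K_n$, $p=p_{n+1}$, $X=X_{n+1}$, $t_0=\tau_{n+1}$ and $t_1=\tau_n$. Split $I=[t_0,t_1]$ at the time $(t_*+\eta)R$ into consecutive intervals $I_1,I_2$. Put
$$S=R^{-3/2}|p|\asymp n^{-45}Y_{n+1},\qquad G=Re^{\alpha K}\asymp R^{-c},\qquad\nu=n^2R^{c^2}.$$
Then $X\lesssim n^{52}S$ and $|I|e^{(1-c)\alpha K}\lesssim\nu$. Both $\nu$ and $1/G$ decay faster than every power of $n$. We call $\{r\le r_1R_{n+1}\}$ the *core*, and we write $RU$ for the dilate of $U$.

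**Step 1: bounds on the background.** Only the region $r\le2t_1$ matters. By (21),
$$|a_j|\lesssim K_jt^{-1}e^{-|t-r|/(4R_j)}\quad(j>n),\qquad\sum_{j<n}|a_j|\lesssim n^{-88}r^2R^{-3}.\tag{26}$$
In particular, $\|a_j\|_{L^k(t',\infty)}\lesssim K_jR_j^{1/k}/t'$ for $j>n$, $t'\ge t_0$ and $k=1,2$. Using (21) also for $a_n$, we obtain the following bounds, uniformly in $x$, with all norms taken in time:
$$\|a-a_n\|_{L^1(I)}\lesssim1,\qquad\|a-a_n\|_{L^1((t_*-\eta)R,\,t_1)}\lesssim n^{-28},\qquad\|a\|_{L^1(I)}\lesssim n^2,\tag{27}$$
$$|I_1|^{1/2}\|a\|_{L^2(I_1)}\lesssim n^{15},\qquad|I_2|^{1/2}\|a\|_{L^2(I_2)}\lesssim n^3,\tag{28}$$
$$\|a\|_{L^1(I)}\lesssim1\ \text{ if }r\le2t_0,\qquad|a|\lesssim n^{-58}/R\ \text{ on }I\times\text{core}.\tag{29}$$

**Step 2: a pointwise bound.** Let $z=\tan(\psi/2)$, where $\psi$ is the angle between $M$ and $\mathbf n$. The Landau–Lifshitz equation gives $\partial_tz\le\alpha az+C|h|$ as long as $z\le1$. It follows that
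$$|m(t)|\lesssim\sup_{t_0\le t'\le t}\Big(e^{\alpha\int_{t_0}^{t'}a}|m(t_0)|+\int_{t_0}^{t'}e^{\alpha\int_s^{t'}a}|h(s)|\,ds\Big).$$
If $z<1$ throughout, this is Gronwall's lemma. Otherwise the supremum is $\gtrsim1$, while $|m|\le2$.

Put $m_i^*=\sup_{t\in I_i}|m(t)|$. The perturbation is supported in $R\,\mathcal C$, and $m(t_0)$ is supported in $\{r\le2t_0\}$. So (22), (27) and (29) give
$$m_1^*\lesssim|m(t_0)|+\frac\nu{|I|}\int_{I_1}|h|,\qquad m_2^*\lesssim|m(t_0)|+\frac\nu{|I|}\int_I|h|+e^{\alpha K}\int1_{RU}|h|\,ds.\tag{30}$$

**Step 3: the field before amplification.** Let $V_i=\int_{I_i}\|\partial_tm\|\,dt$. On $I_1$ we have
$$\|W(t)-e^{-(t-t_0)B}W(t_0)\|\le V_1,\qquad\|h(t)\|\le X+V_1.$$
Estimate $am$ by (29) in the core and by (28) outside it. With (30) and $(\mathrm C_{n+1})$, this gives
$$V_1\lesssim n^{-58}X+n^{15}n^{-80}Y_{n+1}+n^{15}\nu(X+V_1).$$
Hence $V_1\lesssim n^{-6}S$ and $\|m_1^*\|\lesssim X$.

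The time derivative of $e^{-(t-t_0)B}W(t_0)$ solves the wave equation, with Cauchy data supported in $\{r\le2t_0\}$. By Huygens' principle it vanishes for $r<t-3t_0$. In that region, the free field therefore equals its weak limit as $t\to\infty$, which is
$$(I-P)W(t_0)=-(I-P)(m(t_0),0).$$
For large $n$ the region contains $RU$. The magnetic component of the free field there is $\mathsf D*m(t_0)$, where
$$\mathsf D(x)=\frac{3\hat x\hat x^{T}-I}{4\pi|x|^3},\qquad\hat x=x/|x|.$$
On $RU_*$ we have $|\mathsf D*m(t_0)-\mathsf Dp|\lesssim R^{-4}t_0^{5/2}X$. The $L^2(RU_*)$ norm of this error is $\lesssim(t_0/R)^{5/2}X\lesssim n^{-18}S$. Thus, for $|s/R-t_*|<\eta$,
$$\|h(s)-\mathsf Dp\|_{L^2(RU_*)}\lesssim n^{-6}S,\qquad\|h(s)\|_{L^2(RU_*)}\lesssim S.\tag{31}$$

**Step 4: upper bounds after amplification.** By (28), (30) and (31),
$$\|m_2^*\|\lesssim X+\nu(X+V_1+V_2)+GS,\qquad V_2\lesssim n^3\|m_2^*\|+\nu(X+V_1+V_2).$$
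Since $X\lesssim GS$, we conclude that
$$\|m_1^*\|+\|m_2^*\|\lesssim GS,\qquad\sup_I\|W\|\lesssim n^3GS,\qquad\|m(t_1)\|_{L^2(r>r_1R)}\lesssim\nu n^3GS.\tag{32}$$
For the last bound, note that only the middle term in the estimate (30) for $m_2^*$ is nonzero when $r>r_1R$.

**Step 5: the new dipole moment.** By (25),
$$p_n=\int e^{\beta\int_{t_0}^{t_1}a}m(t_0)\,dx+\int_I\!\int e^{\beta\int_s^{t_1}a}(\beta h_\perp+\mathcal N)\,dx\,ds.$$
For real $y$, the matrix $e^{\beta y}$ has norm $e^{\alpha y}$. We measure errors relative to $G|p|=R^{3/2}GS$.

* The initial term is $O(t_0^{3/2}X)$. Its relative size is $O(n^{52}/G)$.
* The term containing $h_\perp$ outside $RU$ is $O(t_1^{3/2}\nu n^3GS)$, by (22) and (32). Its relative size is $O(n^6\nu)$.
* The term containing $\mathcal N$ is $O(n^2e^{\alpha K}(GS)^2)$, by (27) and (32). Since $S\le R^5$ and $c\le1/2$, its relative size is $O(n^2R^{3/2})$.
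* On $RU$, (21) and (27) give $\int_s^{t_1}a=-b_n(s,x)+O(n^{-28})$. By (31), making this replacement and replacing $h$ by $\mathsf Dp$ has relative cost $O(n^{-6})$.

After rescaling, we are left with
$$p_n=R\iint_Ue^{-K\beta b}\,\beta(\mathsf Dp)_\perp\,dt\,dx+O(n^{-6}G|p|).\tag{33}$$

Fix the azimuth and one component of $U$. Then $\mathbf n$ is constant, and $\beta$ acts on $\mathbf n^\perp\cong\mathbb C$ as multiplication by $\zeta$. For a smooth amplitude $\phi$ of $y=(t,r,\vartheta)$, Laplace's method gives
$$\int e^{-K\zeta b}\zeta\phi\,dy=(2\pi)^{3/2}(\det b''(y_*))^{-1/2}\,e^{K\zeta}\zeta^{-1/2}K^{-3/2}\big(\phi(y_*)+o(1)\big).$$
This follows by rescaling $y-y_*$ by $K^{-1/2}$ and using dominated convergence, since $\operatorname{Re}\zeta>0$. By (23), the prefactor is a positive real number.

On either minimum circle, the azimuthal average of
$$(I-\mathbf n\mathbf n^T)(3\hat x\hat x^T-I)=3\hat x\hat x^T-I+\mathbf n\mathbf n^T$$
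is $\operatorname{diag}(1/4,1/4,1/2)$. Since $K^{-3/2}\ge n^{-3}$, (33) becomes
$$p_n=GK^{-3/2}\big(c_1\operatorname{diag}(1,1,2)\,p+o(1)|p|\big),$$
with a fixed $c_1>0$. Therefore $Y_n\asymp GK^{-3/2}S\ge n^{-3}GS$.

Now (32) gives $X_n\lesssim n^6Y_n$ and $\|m(t_1)\|_{L^2(r>r_1R)}\lesssim\nu n^6Y_n$. So $(\mathrm C_n)$ holds for large $n$. Finally $Y_n\gtrsim n^{-48}GY_{n+1}$, while $(R_n/R_{n+1})^5=(n+1)^{150}$. This proves the growth assertion. ∎

### 6.4 Conclusion

We first check $(\mathrm C_N)$. For $t\le\tau_N$ and $r\le2\tau_N$, the second bound in (26), with $n=N$, gives $|a|\lesssim N^{-84}/R_N$. By (25),
$$\int_0^{\tau_N}\|\partial_tm\|\,dt\lesssim N^{-82}\|m_0\|.$$
Also $\|m_0\|\asymp\epsilon R_N^{3/2}$ and $e_3\cdot\int m_0\asymp\epsilon R_N^3$. Hence $Y_N\asymp X_N\asymp\epsilon R_N^{3/2}$. Since $m_0$ vanishes for $r>r_1R_N$, condition $(\mathrm C_N)$ holds for large $N$.

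Given $T>0$, fix $n_1\ge n_0$ with $\tau_{n_1}\le T$. Fix $\delta\in(0,1]$. For $N>n_1$, the function
$$\epsilon\longmapsto\max_{n_1\le n\le N}Y_n/R_n^5$$
is continuous. It vanishes at $\epsilon=0$ and exceeds $1$ at $\epsilon=1$. Choose $\epsilon_N$ at which it equals $\delta$.

Proposition 10 then applies successively for $n=N-1,\dots,n_1$, and shows that the maximum is attained at $n=n_1$. Thus
$$\Big|\int_\Omega\big(M(\tau_{n_1},x)-\mathbf n(x)\big)\,dx\Big|=\delta R_{n_1}^{13/2}.\tag{34}$$

As $N\to\infty$, the data (24) with $\epsilon=\epsilon_N$ converge in $L^2$ to $(u_0,\mathbf n)$. By Theorem A and a diagonal argument, a subsequence of their solutions converges in $L^2$, locally uniformly in time, to a global finite energy solution with datum $(u_0,\mathbf n)$. This solution satisfies (34). Different values of $\delta$ therefore give solutions that differ on $[0,T]$. ∎

## References

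[CMS] T. Chaumont-Frelet, A. Moiola, E. A. Spence, *Explicit bounds for the high-frequency time-harmonic Maxwell equations in heterogeneous media*, arXiv:2301.07092.

[CP] M. P. Coiculescu, S. Palasek, *Non-uniqueness of smooth solutions of the Navier–Stokes equations from critical data*, arXiv:2503.14699.

[DK] H. Dong, D. Kim, *Elliptic equations in divergence form with partially BMO coefficients*, Arch. Ration. Mech. Anal. 196 (2010); arXiv:0810.4716.

[DS] E. Dumas, F. Sueur, *Cauchy problem and quasi-stationary limit for the Maxwell-Landau-Lifschitz and Maxwell-Bloch equations*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012); arXiv:1006.3642.

[Du] E. Dumas, *Global existence for Maxwell–Bloch systems*, J. Differential Equations 219 (2005).

[FS] P. Friz, B. Seeger, *Besov rough path analysis*, arXiv:2105.05978.

[JMR] J.-L. Joly, G. Métivier, J. Rauch, *Global solutions to Maxwell equations in a ferromagnetic medium*, Ann. Henri Poincaré 1 (2000).

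[Jo] F. Jochmann, *Existence of solutions and a quasi-stationary limit for a hyperbolic system describing ferromagnetism*, SIAM J. Math. Anal. 34 (2002).

[JS] H. Jia, V. Šverák, *Are the incompressible 3d Navier–Stokes equations locally ill-posed in the natural energy space?*, J. Funct. Anal. 268 (2015).

[PV] B. Perthame, L. Vega, *Morrey–Campanato estimates for Helmholtz equations*, J. Funct. Anal. 164 (1999).

[Yo] L. C. Young, *An inequality of the Hölder type, connected with Stieltjes integration*, Acta Math. 67 (1936).

[Yu] V. I. Yudovich, *Non-stationary flows of an ideal incompressible fluid*, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).
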